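\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\e}{{\rm e}}
\newcommand{\D}{{\cal D}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\title{One exponent for complex Euler singularities? Not in two dimensions!}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How fast does the vorticity of two-dimensional ideal flow diverge at its complex-space singularities? Frisch, Matsumoto and Bec proposed an inverse square root law, and later computations suggested that the exponent is not universal. We determine the exponent, with proofs, for initial data made of two non-collinear Fourier modes whose wavenumbers have a ratio $\e^\epsilon$ close to one. At all sufficiently short times the vorticity diverges on a complex analytic curve as the distance to the power $-\beta$, and in a cone of directions the Fourier coefficients of the stream function behave as $k^{\beta-7/2}\e^{-\delta k}$. The exponent is the inverse strain rate at a stagnation point on the curve, and $1-\beta=K|\epsilon|^{2/3}+O(|\epsilon|^{4/3})$. The constant $K$ depends on the angle between the modes; the result holds for all angles below $2\pi/3$ and all but a discrete set of larger ones.
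\end{abstract}
\maketitle

\section{Phenomenology of complex singularities}
\label{s:intro}

Periodic two-dimensional Euler flow which starts analytic stays analytic \cite{BBZ}. Its continuation to complex positions may nevertheless be singular, and such singularities control the decay of the Fourier coefficients \cite{SSF}. Unlike real blowup in three dimensions, for which constructions have recently been reported (see, e.g., Refs.~\cite{ABC,Zheng}), they are observed in the simplest flows and at the shortest times.

Frisch, Matsumoto and Bec \cite{FMB} studied the initial stream function $\cos x_1+\cos2x_2$ and introduced similarity variables for short times. From simulations and a consistency argument they proposed that the singularities lie on a complex curve, near which the vorticity varies as the distance to the power $-\beta$, with $\beta=1/2$. High-precision computations then gave a different picture \cite{MBF,PMFB}. Pauls et al.\ \cite{PMFB} found Fourier coefficients $\propto k^{-\alpha}\e^{-\delta k}$, where $\alpha+\beta=7/2$, with $\alpha\approx2.66$ for one flow and $\alpha\approx2.54$ for another. The exponent appeared to depend on the angle between the two modes but not on their lengths. Pauls \cite{Pauls} obtained numerically $\alpha=5/2$ and $\alpha=3$ in the two collinear limits, and suggested expanding about modes of equal length. The non-universal exponents were not explained by theory. Because of depletion, dominant balance does not select them \cite{PMFB}; for preexisting singularities carried by the flow see Ref.~\cite{TS}.

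There is a simple argument showing where the exponent should come from. In similarity variables the flow is steady, in the limit of short times, and the rescaled vorticity grows as $\e^\sigma$ along trajectories, $\sigma$ being the logarithm of time. Near a hyperbolic stagnation point with strain rate $\lambda$, the distance to the unstable manifold shrinks as $\e^{-\lambda\sigma}$. One then expects $\beta=1/\lambda$. For a passive scalar in a prescribed flow this picture is that of Ref.~\cite{PMFB}, with $\lambda=1$. For the Euler equation it is not a proof: the diverging vorticity acts on the velocity, and both the existence of the stagnation point and the value of $\lambda$ are in question. Moreover $\lambda=1$ is the borderline for integrability of the vorticity, so that ordinary perturbation theory breaks down.

We shall overcome this difficulty by means of a quantity, essentially the pressure gradient along the singular curve, which is almost conserved as the curve is approached. One consequence is that \emph{the flows with initial stream function $\cos Nx_1+\cos(N+1)x_2$ have, for large $N$, complex singularities with exponent}
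\begin{equation}
\beta_N=1-K_\perp N^{-2/3}+O(N^{-4/3}),\qquad K_\perp>0. \label{example}
\end{equation}
Thus the exponent is not $1/2$, it takes infinitely many values, and it does depend on the lengths of the modes.

In Section~\ref{s:result} we state the result. In Section~\ref{s:outer} we construct the solution away from the singularity. In Section~\ref{s:tracing} we follow a material curve into the singular region, and in Section~\ref{s:stagnation} we compute the strain rate. Section~\ref{s:nature} gives the nature of the singularity and its Fourier signature. Section~\ref{s:conclusion} discusses what remains open.

\section{Similarity variables and main result}
\label{s:result}

The stream function $\psi(\bm z,t)$ obeys $\partial_t\nabla^2\psi=\{\psi,\nabla^2\psi\}$, where the braces denote the Jacobian, and the vorticity is $\omega=-\nabla^2\psi$. Take two wavevectors with $\bm p\wedge\bm q=|\bm p||\bm q|\sin\theta>0$ and set
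\[
\epsilon=\ln(|\bm p|/|\bm q|),\qquad c=\cos(\theta/2),\qquad s=\sin(\theta/2).
\]
After a translation and a choice of time unit, any real initial condition containing just these two modes reads
\[
\psi_0=\frac{2}{\bm p\wedge\bm q}\,(h_2\cos\bm q\cdot\bm z-h_1\cos\bm p\cdot\bm z),\qquad 0<h_1,h_2\le1 .
\]
We use the similarity variables of Refs.~\cite{FMB,PMFB}, but keep the full time dependence:
\[
w_1=i\bm p\cdot\bm z+\ln(h_1t),\qquad w_2=i\bm q\cdot\bm z+\ln(h_2t),\qquad F=-(\bm p\wedge\bm q)\,t\psi .
\]
With $\partial_j=\partial/\partial w_j$ and Jacobians taken in $(w_1,w_2)$, the Euler equation is exactly
\begin{equation}
(t\partial_t+\partial_1+\partial_2-1)\Omega=\{F,\Omega\},\qquad
\Omega=(\e^\epsilon\partial_1^2+2\cos\theta\,\partial_1\partial_2+\e^{-\epsilon}\partial_2^2)F. \label{sim}
\end{equation}
Put $X=\e^{w_1}$, $Y=\e^{w_2}$, $X'=h_1^2t^2/X$ and $Y'=h_2^2t^2/Y$. The initial condition says that the linear part of $F$ in these four quantities is $F_1=X+X'-Y-Y'$. Setting $t=0$ at fixed $w_1,w_2$ gives the short-time asymptotic problem.

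Cartesian coordinates $(x,y)$ are defined by
\[
w_1=\e^{\epsilon/2}(cy+sx),\qquad w_2=\e^{-\epsilon/2}(cy-sx).
\]
Real $(x,y)$ correspond to pure imaginary $\bm z$, with the $y$-axis along the bisector of $\bm p$ and $\bm q$. Let $(U,W)$ be the $(x,y)$-components of the vector field $(1+\partial_2F)\partial_1+(1-\partial_1F)\partial_2$, and let $\Theta=\Omega/\sin\theta=-t\omega$. Then (\ref{sim}) takes the pseudo-hydrodynamic form \cite{PMFB}
\begin{equation}
U_x+W_y=0,\qquad U_y-W_x=\Theta,\qquad t\Theta_t+U\Theta_x+W\Theta_y=\Theta. \label{pseudo}
\end{equation}
At $t=0$, exchanging the two modes shows that $U$ and $\Theta$ are odd, and $W$ is even, under $(x,\epsilon)\to(-x,-\epsilon)$.

For $\epsilon=0$ the Euler flow is steady and $F=F_1$. At $t=0$ we then have
\begin{equation}
U=\frac{\e^{cy}\sinh sx}{s},\qquad W=\frac{1-\e^{cy}\cosh sx}{c},\qquad \Theta=\frac{\e^{cy}\sinh sx}{sc}. \label{base}
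\end{equation}
The origin is a hyperbolic stagnation point, whose unstable manifold is $y=\Sigma^0(x)\equiv c^{-1}\ln(sx/\sinh sx)$.

We need one constant. Let $\gamma_{10}=\gamma_{01}=1$, let $\gamma_{mn}$ vanish if an index is negative, and for $m+n\ge2$ put
\begin{equation}
\gamma_{mn}=\Big(1-\frac1{m^2+n^2+2mn\cos\theta}\Big)\frac{n\gamma_{m-1,n}+m\gamma_{m,n-1}}{m+n-1},\qquad
\Lambda(\theta)=\lim_{N\to\infty}\sum_{m+n=N}\gamma_{mn}. \label{gamma}
\end{equation}
We show in Section~\ref{s:outer} that $\Lambda$ is analytic on $(0,\pi)$ and positive on $(0,2\pi/3)$. Its zeros are therefore isolated. Our main result is as follows.

\medskip
\emph{Let $\Lambda(\theta)\ne0$. There are positive $\epsilon_0,t_0,r_1,r_2$, depending only on $\theta$, such that for $0<|\epsilon|<\epsilon_0$ there is an exponent $\beta=\beta(\theta,\epsilon)\in(0,1)$, with
\begin{equation}
1-\beta=K(\theta)|\epsilon|^{2/3}+O(|\epsilon|^{4/3}),\qquad K(\theta)=\frac1{c^2}\Big(\frac{3s^2\Lambda^2}4\Big)^{1/3}, \label{beta}
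\end{equation}
for which the following holds at all times $0<t<t_0$.}

(i) \emph{There are holomorphic functions $\Sigma(x,t)=\Sigma^0(x)+O(|\epsilon|+|t|)$ and $B(x,t)\neq0$ on $|x|<r_1$, $|t|<t_0$, real for real arguments, with this property. Put $\zeta=\Sigma(x,t)-y$. The Euler flow continues analytically to $|x|<r_1$, $0<|\zeta|<r_1$, $|\arg\zeta|<2\pi$. There the velocity is bounded and, for some $\nu=\nu(\theta,\epsilon)>0$,
\begin{equation}
-t\omega=B(x,t)\,\zeta^{-\beta}\big[1+O(|\zeta|^\nu)\big]. \label{law}
\end{equation}}

(ii) \emph{For $\bm k=m\bm p+n\bm q=k\hat{\bm k}$, with $m,n\to+\infty$ and $|m/n-1|<r_2$,
\begin{equation}
|\hat\psi_{\bm k}(t)|=C(\hat{\bm k},t)\,k^{\beta-7/2}\,\e^{-\delta(\hat{\bm k},t)k}\,[1+o(1)], \label{fourier}
\end{equation}
where $C(\hat{\bm k},t)>0$, and $\delta=k^{-1}(m+n)\ln(1/t)+O(1)$ as $t\to0$.}

\medskip
Taking $\theta=\pi/2$ gives (\ref{example}), with $K_\perp^3=3\Lambda(\pi/2)^2$.

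In the proofs $C$ denotes constants which may depend on $\theta$. We use the Cauchy--Kovalevskaya (CK) theorem in the form of Nirenberg and Nishida \cite{Nirenberg,Nishida}. Let $\|\cdot\|_\rho$ be the supremum norm of holomorphic functions on a polydisk of radius $\rho\le\rho_0$. Suppose that ${\cal N}(u,\tau)$ is continuous and that, for $\rho'<\rho$ and $\|u\|_\rho,\|u'\|_\rho<R$,
\[
\|{\cal N}(u,\tau)-{\cal N}(u',\tau)\|_{\rho'}\le\frac{\mu\|u-u'\|_\rho}{\rho-\rho'},\qquad \|{\cal N}(0,\tau)\|_{\rho'}\le\frac{\mu}{\rho_0-\rho'} .
\]
Then $u_\tau={\cal N}(u,\tau)$, $u(0)=0$, has a unique solution with $\|u\|_\rho<R$ for $|\tau|<(\rho_0-\rho)/(C\mu)$, where $C=C(R,\rho_0)$. After subtracting the data, this applies to quasilinear first-order systems with holomorphic coefficients, whose solutions are then holomorphic in $\tau$.

\section{Analyticity away from the singularity}
\label{s:outer}

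We first show the following.

(A) \emph{For every $R<2$ there is $\epsilon_R>0$ such that $F$ is a holomorphic function of $(X,X',Y,Y',\epsilon)$ for $|X|+|X'|+|Y|+|Y'|<R$ and complex $|\epsilon|<\epsilon_R$.}

Write $F=\sum_NF_N$ and $\Omega=\sum_N\Omega_N$ as sums of homogeneous polynomials, and put $\Xi_N=\Omega_N-F_N$. The monomial $X^{j_1}X'^{j_2}Y^{j_3}Y'^{j_4}$ has wavevector $(m,n)=(j_1-j_2,j_3-j_4)$. The Laplacian in (\ref{sim}) multiplies it by a number $Q$ with $|Q|\ge(m^2+n^2)/C$, if $\epsilon$ is small. Equation (\ref{sim}) becomes
\begin{equation}
(N-1)\Omega_N=\sum_{l=1}^{N-1}\{F_l,\Xi_{N-l}\}. \label{rec}
\end{equation}
Jacobians contain no term with zero wavevector, so this determines $F_N$.

Use the $\ell^1$ norm of the coefficients with weights $j_1!j_2!j_3!j_4!/N!$. It is submultiplicative, and a homogeneous polynomial of degree $N$ is bounded by its norm times $(|X|+|X'|+|Y|+|Y'|)^N$. Taking the Jacobian with $F_1$ multiplies the norm of a monomial by at most
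\[
\frac{|n|(j_1+j_2+2)+|m|(j_3+j_4+2)}{N+1}\le\min\Big(\frac N2+2,\ 2|m|+2|n|\Big),
\]
because $|m|\le j_1+j_2$ and $|n|\le j_3+j_4$. Let $e_1=\|\Xi_1\|\le C|\epsilon|$, and $e_N=\|\Omega_N\|$ for $N\ge2$. In $\{F_1,\Xi_{N-1}\}$ we apply the first bound to $\Omega_{N-1}$ and the second to $F_{N-1}$. This gives $e_2\le Ce_1$ and
\[
e_N\le\Big(\frac12+\frac C{N-1}\Big)e_{N-1}+C\sum_{l=2}^{N-1}e_le_{N-l}.
\]
We claim that $e_N\le H|\epsilon|R^{-N}N^{-2}$. Choose $N_0$ and $\vartheta<1$ so that $R\,[1/2+C/(N-1)]N^2/(N-1)^2\le\vartheta$ for $N>N_0$, and then $H$ so that the claim holds up to $N_0$. Since $\sum_l l^{-2}(N-l)^{-2}\le CN^{-2}$, the induction closes as soon as $\vartheta+CH|\epsilon|\le1$. This proves (A). For real $\epsilon$ and small $t$ the domain contains real space, so by uniqueness the series is the Euler flow.

Now set $t=0$ and expand to first order in $\epsilon$. We have $\Xi_1=\epsilon(X+Y)+O(\epsilon^2)$ and $\{F_1,\cdot\}=X\partial_2+Y\partial_1$. Hence the first-order coefficient of $X^mY^n$ in $\sum\Xi_N$ is the number $\gamma_{mn}$ of (\ref{gamma}), and for $m+n\ge2$ the corresponding coefficient of $\Omega$ is
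\[
\Omega^1_{mn}=(n\gamma_{m-1,n}+m\gamma_{m,n-1})/(m+n-1).
\]
Let $\Lambda_N=\sum_{m+n=N}\gamma_{mn}$ and $Q^0=m^2+n^2+2mn\cos\theta\ge c^2(m+n)^2$. Summation gives
\[
\sum_{m+n=N+1}\Omega^1_{mn}=\Lambda_N,\qquad \Lambda_{N+1}=\Lambda_N-\sum_{m+n=N+1}\Omega^1_{mn}/Q^0 .
\]
In the same way, $\sum_{m+n=N}|\gamma_{mn}|$ grows at each step by a factor at most $1+C/N^2$. So $\Lambda_N$ converges, uniformly for complex $\theta$ near any point of $(0,\pi)$, and $\Lambda$ is analytic. For $\theta<2\pi/3$ we have $Q^0>1$ whenever $m+n\ge2$. All terms are then nonnegative, $\Lambda_N>0$, and $\Lambda_{N+1}\ge\Lambda_N[1-(cN)^{-2}]$. Thus $\Lambda>0$. Finally, Abel's theorem gives
\begin{equation}
\lim_{X\uparrow1}\,(1-X)\,\partial_\epsilon\Omega\big|_{Y=X,\ \epsilon=t=0}=\Lambda. \label{abel}
\end{equation}

\section{Tracing a material curve}
\label{s:tracing}

The position of the singularity is not known in advance. We let the flow find it, by following complex characteristics in the spirit of Ref.~\cite{BBZ}.

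Let $r$ be small and $y_0=10r^2/c$. On the disk $y=-y_0$, $|x|\le3r$, we have $|X|+|Y|\le2\e^{-5r^2}$ when $\epsilon=0$. So (A) applies there for $|t|\le2t_1$ and $|\epsilon|\le\epsilon_1$, with $t_1,\epsilon_1$ small depending on $r$. By (\ref{base}) and continuity,
\begin{equation}
|U-x|+|W|\le Cr^2,\qquad |\Theta|\le Cr,\qquad |W/y_0-1|\le1/2 \label{data}
\end{equation}
on this set. Let $y=S(x,t,\sigma)$ be the image of the disk after a time $\sigma$ under the flow $\dot t=t$, $\dot x=U$, $\dot y=W$. From now on $(x,t,\sigma)$ are the independent variables, and
\[
P=S_x,\quad J=S_\sigma,\quad g=1+P^2,\quad A=J\Theta,\quad \D=\partial_\sigma+t\partial_t+U\partial_x .
\]
The old derivatives $\partial_y$ and $\partial_x$ become $J^{-1}\partial_\sigma$ and $\partial_x-PJ^{-1}\partial_\sigma$. The first two equations of (\ref{pseudo}) then give
\begin{equation}
gU_\sigma=A+J(W_x+PU_x),\qquad W_\sigma=PU_\sigma-JU_x, \label{vel}
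\end{equation}
and the other unknowns are transported:
\begin{equation}
\D S=W,\qquad \D P=W_x-PU_x,\qquad \D J=-U_xJ,\qquad \D\Theta=\Theta. \label{tr}
\end{equation}
At $\sigma=0$ we have $S=-y_0$, $P=0$ and $J=W$.

Conversely, take a solution of (\ref{vel})--(\ref{tr}) with these data which is $C^1$ in $\sigma$ and holomorphic in $(x,t)$. By CK it is unique and analytic in $\sigma$. Differentiating $\D S=W$ shows that $S_x$ obeys the equation for $P$, and that $\D S_\sigma=-U_xJ$. Hence $S_x=P$ and $S_\sigma=J\ne0$, and we have an analytic continuation of the solution of (\ref{pseudo}).

The system is unchanged if $x,S,U,W,J$ are divided by $r$ and $t$ by $t_1$. We use these \emph{reduced units} in the rest of this section. The data for $Z\equiv(U-x,W)$, $J$ and $\Theta$ are then $O(r)$, and $L\equiv\ln J$ has bounded derivatives for $|x|\le2$, $|t|\le1$. We work in the domain
\[
\sigma\ge0,\qquad |t|<1,\qquad d\equiv1+\e^{-\sigma/2}-|x|>0,
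\]
and we put
\[
f=\e^{-\sigma}\Theta,\qquad a(\sigma)=A(0,0,\sigma),\qquad M(\sigma)=\int_0^\sigma|a| .
\]
Fix a small $\kappa$, depending on $\theta$, and then take $r\ll\kappa$. The constants $C$ in this section depend on neither.

(B) \emph{For each $|\epsilon|<\epsilon_1$ the solution exists as long as $M(\sigma)\le r$. For $|\epsilon|<\epsilon_1\e^{-\sigma/8}$ it exists unconditionally, is holomorphic in $\epsilon$, and
\begin{equation}
|U(0,0,\sigma)|\le\kappa\,\e^{\sigma/8}|\epsilon|/\epsilon_1,\qquad |a|\le Cr^2\e^{\sigma/16}|\epsilon|/\epsilon_1 . \label{early}
\end{equation}
In both cases
\begin{gather}
|Z|\le\kappa,\qquad |Z_x|\le\kappa d^{-1/2},\label{ball}\\
|P|+d^{1/2}|P_x|\le C\kappa,\qquad |J|\le Cr\e^{-15\sigma/16},\qquad d^{1/2}|L_x|+|L-L(0,0,\sigma)|\le C,\label{est1}\\
|f|\le Cr,\qquad |f_x|+|f-f(0,0,\sigma)|\le Cr\e^{-15\sigma/16},\label{est2}\\
|A|+d^{1/2}|A_x|\le C|a|+Cr^2\e^{-7\sigma/8}.\label{est3}
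\end{gather}}

The proof is a fixed-point argument, with weighted norms of the kind used in Ref.~\cite{Nirenberg}. Take any continuous $Z$, holomorphic in $(x,t)$, which satisfies (\ref{ball}). Cauchy's inequality gives $|Z_{xx}|\le C\kappa d^{-3/2}$. We first solve (\ref{tr}) along the characteristics of $\D$.

Follow the characteristic through $(x,t,\sigma)$ backwards for a time $u$, and mark values there with a prime. We have $t'=t\e^{-u}$ and $|x'|\le|x|\e^{-u}+\kappa(1-\e^{-u})$. So the characteristic stays in the domain, and $d'\ge\min(d+u,1)/C$. Consequently the integral of $|Z_x|$ along it is at most $C\kappa(1+u)$. For small $\kappa$,
\[
\Big|\frac{\partial x'}{\partial x}\Big|=\Big|\exp\Big(-\!\int U_x\Big)\Big|\le C\e^{-15u/16}.
\]
Note also that
\[
\int d'^{-1/2}\e^{-15u/16}du\le C,\qquad \int d'^{-3/2}\e^{-15u/16}du\le Cd^{-1/2}.
\]
The bounds on $P,P_x,J,L_x,f,f_x$ follow by integrating (\ref{tr}) together with
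\[
(\D+U_x)L_x=-U_{xx},\qquad (\D+2U_x)P_x=W_{xx}-PU_{xx},\qquad (\D+U_x)f_x=0.
\]
For $u\ge1$ all backward characteristics lie in $|x'|\le0.8$, $|t'|\le0.4$, where the first and second derivatives of $Z$ are $O(\kappa)$. Any two of them starting at the same $\sigma$ are therefore within $C\e^{-15u/16}$ of each other. Since $\D L=-U_x$ and $\D f=0$, this gives the remaining bounds in (\ref{est1}) and (\ref{est2}). Then (\ref{est3}) follows from $A=\e^\sigma Jf$.

Next we define a new field $\tilde Z$. We solve (\ref{vel}) algebraically for $U_\sigma,W_\sigma$, insert the functions just obtained in the right-hand sides, and integrate in $\sigma$ from the prescribed data. This gives
\[
|\tilde Z_\sigma|\le C|a|+Cr\e^{-\sigma/2}d^{-1/2},\qquad |\tilde Z_{x\sigma}|\le C|a|d^{-1/2}+Cr\e^{-\sigma/2}d^{-3/2}.
\]
At fixed $x$ we have $\partial_\sigma d=-\frac12\e^{-\sigma/2}$, and so
\begin{equation}
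|\tilde Z|+d^{1/2}|\tilde Z_x|\le C\,[r+M(\sigma)]. \label{close}
\end{equation}

For the first assertion of (B), replace $A$ in (\ref{vel}) by $\chi(M(\sigma))A$. Here $0\le\chi\le1$ is continuous, equals $1$ on $[0,r]$ and vanishes beyond $2r$. Then $M$ is replaced in (\ref{close}) by $\int\chi(M)\,dM\le2r$, and $\tilde Z$ satisfies (\ref{ball}). The map $Z\mapsto\tilde Z$ is continuous for locally uniform convergence. Its image consists of bounded holomorphic functions, locally uniformly Lipschitz in $\sigma$, and is thus relatively compact. The Schauder--Tychonoff theorem gives a fixed point, which solves the true system while $M\le r$.

For the second assertion we use no cutoff. We take $Z$ holomorphic also in $|\epsilon|<\epsilon_1\e^{-\sigma/8}$ and having, at $t=0$, the symmetry noted after (\ref{pseudo}). The map preserves both properties. The functions $U(0,0,\sigma)$ and $f(0,0,0)$ vanish at $\epsilon=0$, so Schwarz's lemma gives the first bound in (\ref{early}) and $|f(0,0,0)|\le Cr|\epsilon|/\epsilon_1$. Integrating $f_\sigma=-Uf_x$ at $x=t=0$ extends the latter bound to $f(0,0,\sigma)$. The bound on $a$ follows. In particular $|a|\le Cr^2\e^{-\sigma/16}$ and $M\le Cr^2<r$, and the fixed-point argument applies again. By uniqueness the two solutions agree where both are defined. This proves (B).

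\section{Asymptotic analysis of the stagnation point}
\label{s:stagnation}

We return to the original units and allow constants to depend on $r$. In this section $t=0$ and $\epsilon$ is real, small and nonzero; the solution is then real for real $x$, with $J>0$. Estimates are made on disks of radius between $r/2$ and $3r/4$, so derivatives cost nothing. Let $\sigma_\star\le\infty$ be the first time at which $M$ reaches the threshold in (B). We must show that $\sigma_\star=\infty$.

The key quantity is
\begin{equation}
G=A+\tfrac12(gU^2)_x-gU . \label{G}
\end{equation}
From (\ref{tr}) we have $A_\sigma+(UA)_x=A$. Writing $I=gU_\sigma-A=J(W_x+PU_x)$ and using $g_\sigma=2PJ_x$, we find that the terms containing $A$ cancel:
\[
G_\sigma=(UI+PJ_xU^2)_x-I-2PJ_xU .
\]
\emph{Thus $G$ converges as fast as the layer thickness $J$ decays, however slowly the velocity relaxes.}

Let $E$ be any of $G,S,P,f$. By (B), $|E_\sigma|\le C\e^{-3\sigma/4}$, both for $\sigma<\sigma_\star$ and for complex $|\epsilon|<\epsilon_1\e^{-\sigma/8}$. Denote by $E^0,E^1$ the first two Taylor coefficients in $\epsilon$, which exist for all $\sigma$. Then
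\[
|E^1_\sigma|\le C\e^{-5\sigma/8},\qquad |E_\sigma-E^0_\sigma-\epsilon E^1_\sigma|\le C\epsilon^2\e^{-\sigma/2}.
\]
The second bound is Cauchy's inequality if $|\epsilon|<\frac12\epsilon_1\e^{-\sigma/8}$, and otherwise follows by bounding the three terms separately. Hence $E^0,E^1$ have limits as $\sigma\to\infty$, and
\begin{equation}
E=E^0_\infty+\epsilon E^1_\infty+O(\epsilon^2)\qquad\hbox{for}\quad \sigma_1\equiv4\ln(1/|\epsilon|)\le\sigma<\sigma_\star. \label{exp}
\end{equation}
The interval $[0,\sigma_1]$ is covered by the unconditional part of (B), so $\sigma_1<\sigma_\star$.

We now compute the coefficients. For $\epsilon=0$ the fields are given by (\ref{base}). Along the material curve the $x$-derivative of the stream function $sx-\e^{cy}\sinh sx$ is $sc(W-UP)=scJ$, which tends to zero. Hence $S^0_\infty=\Sigma^0$ and $U^0_\infty=x$. Also $A^0\to0$. It follows that
\[
G^0_\infty=x^2\Sigma^0_x\Sigma^0_{xx}=bx^3+O(x^5),\qquad b=\frac{s^4}{9c^2}>0 .
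\]
On the axis $x=0$, still for $\epsilon=0$, we have $U=\Theta=P=0$, and $X=\e^{cS}$ solves $X_\sigma=X(1-X)$. Thus $J^0=(1-X)/c$, the product $\e^\sigma J^0$ has a positive limit, and $U^0_x-1=O(\e^{-\sigma})$. On the axis, therefore,
\[
G^1=J^0\Theta^1+U^1(U^0_x-1),
\]
and the last term tends to zero by (\ref{early}). For fixed $\sigma$ and small $\epsilon$, the point $(0,S)$ lies in the domain of (A), so $\Theta^1$ can be read from the series. The dependence of $X$ and $Y$ on $\epsilon$ adds only a bounded term to it. From (\ref{abel}),
\[
G^1_\infty(0)=\lim J^0\Theta^1=a_\star\equiv\frac{\Lambda}{c\sin\theta}\ne0 .
\]
By symmetry $G^1_\infty$ is even. So, for $\sigma_1\le\sigma<\sigma_\star$,
\begin{equation}
G=bx^3+\epsilon a_\star+O(|x|^5+|\epsilon||x|^2+\epsilon^2). \label{cubic}
\end{equation}
Likewise $f^0_\infty=0$, and $f^1_\infty$ is a constant by (\ref{est2}). Since $f^1=J^0\Theta^1/(\e^\sigma J^0)$ on the axis, this constant has the sign of $a_\star$.

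By symmetry we may assume $\epsilon a_\star>0$. Then (\ref{exp}) shows that $A=\e^\sigma Jf>0$ for real $x$ and $\sigma\ge\sigma_1$. By (\ref{early}), both $U(0,\sigma_1)$ and $M(\sigma_1)$ are $O(|\epsilon|^{1/2})$. Integrating (\ref{vel}) at $x=0$, with $1\le g\le2$, gives
\begin{equation}
\tfrac12M(\sigma)-C|\epsilon|^{1/2}\le U(0,\sigma)\le M(\sigma)+C|\epsilon|^{1/2}. \label{UM}
\end{equation}
On the real interval we have $1/2\le U_x\le3/2$, and $U$ has a single zero $x_\sigma$. At this zero $G=A>0$. Since $r$ is small, (\ref{cubic}) forces $x_\sigma\ge-C|\epsilon|^{1/3}$. Hence $U(0,\sigma)\le C|\epsilon|^{1/3}$ and
\[
M(\sigma)\le C|\epsilon|^{1/3}.
\]
\emph{The threshold is thus never reached, and the solution exists for all $\sigma$.}

By (\ref{vel}) and (\ref{est3}), $U$ and $W$ now converge as $\sigma\to\infty$. So does $A$, by (\ref{G}), and its limit is zero because it is integrable in $\sigma$. Let $x_\star$ be the zero of $U_\infty$ and let $\lambda=U_\infty'(x_\star)\in[1/2,3/2]$. Passing to the limit in (\ref{G}) gives
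\[
G_\infty(x_\star)=0,\qquad G_\infty'(x_\star)=g_\infty(x_\star)\,\lambda(\lambda-1).
\]
From (\ref{cubic}), $x_\star^3=-(\epsilon a_\star/b)[1+O(|\epsilon|^{2/3})]$ and $G_\infty'(x_\star)=3bx_\star^2+O(|\epsilon|^{4/3})$. From (\ref{exp}), $g_\infty(x_\star)=1+O(|\epsilon|^{2/3})$. Therefore
\begin{equation}
\lambda-1=3b^{1/3}|a_\star\epsilon|^{2/3}+O(|\epsilon|^{4/3})>0 . \label{lambda}
\end{equation}
Since $27ba_\star^2=3s^2\Lambda^2/(4c^6)$, the number $\beta\equiv1/\lambda$ satisfies (\ref{beta}).

\section{Nature of the singularity}
\label{s:nature}

We restore $t$, use reduced units again, and work on polydisks in $(x,t)$ of radius at most $3/4$. We begin with real $\sigma$. Here $\nu$ denotes positive numbers, and both $\nu$ and the constants in the corresponding error terms may depend on $\epsilon$.

At $(x_\star,0)$ we have $L_\sigma=-U_x-UL_x\to-\lambda$. Since $\lambda>1$, the bounds (\ref{est1}) and (\ref{est2}) give $A=O(\e^{-\nu\sigma})$, and then $Z_\sigma=O(\e^{-\nu\sigma})$. So $L_\sigma=-\lambda+O(\e^{-\nu\sigma})$ at $(x_\star,0)$. Furthermore
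\[
\D L_\sigma=-U_{x\sigma}-U_\sigma L_x=O(\e^{-\nu\sigma}),
\]
and $L_\sigma=-U_x-UL_x-tL_t$ is uniformly Lipschitz in $(x,t)$. Comparing two backward characteristics at time $\sigma/2$, when they are exponentially close, we get throughout the polydisk
\begin{equation}
L_\sigma=-\lambda+O(\e^{-\nu\sigma}),\qquad f=f_\star+O(\e^{-\nu\sigma}). \label{real}
\end{equation}
The second relation comes from (\ref{est2}) and (\ref{exp}), and $f_\star=\epsilon f^1_\infty+O(\epsilon^2)$ is a nonzero constant.

To go around the singularity we let $\sigma$ be complex. First note that $|A|\le C\kappa$ for all real $\sigma$, with $C$ independent of $\kappa$ and $r$. Indeed $|a|\le Cr^2$ up to $\sigma_1$, while afterwards $a\to0$ uniformly as $\epsilon\to0$, by (\ref{G}), (\ref{cubic}) and (\ref{UM}). Start from any $\sigma_0\ge0$ and define $\ell$ and $\hat f$ by
\[
J=J(0,0,\sigma_0)\,\e^{\ell-(\sigma-\sigma_0)},\qquad A=\kappa\,\e^{\ell}\hat f .
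\]
As unknowns we take $\kappa^{-1/2}Z$, $\kappa^{-1/2}P$, $\ell$, $\hat f$ and $f$. They are bounded by $C$ at $\sigma_0$. They obey (\ref{vel}), $P_\sigma=J\ell_x$ and
\[
(\partial_\sigma+x\partial_x+t\partial_t)\,\ell=-(U-x)_x-(U-x)\ell_x,\qquad (\partial_\sigma+x\partial_x+t\partial_t)\,\hat f=-(U-x)\hat f_x,
\]
with the same equation for $f$ as for $\hat f$. In terms of these unknowns, every right-hand side carries a factor $\kappa^{1/2}$. For imaginary $\sigma-\sigma_0$, the operator $x\partial_x+t\partial_t$ generates rotations, which preserve the polydisk norms. We remove it by rotating the arguments of $\ell,\hat f,f$, and apply CK with $\mu=C\kappa^{1/2}$. For small $\kappa$ the solution thus continues to the half-strip $\re\sigma\ge0$, $|\im\sigma|\le4\pi$, with bounded unknowns on the polydisk of radius $1/2$.

Restrict now to $|x|,|t|\le\kappa^{1/2}$. The equation for $\ell$ gives $L_\sigma=-1+O(\kappa^{1/2})$ in the half-strip, and $\im L=O(\kappa^{1/2})$ for real $\sigma$. Define
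\[
\Sigma=\lim_{\re\sigma\to\infty}S,\qquad \zeta=\Sigma-S=\int_0^\infty J(\sigma+u)\,du .
\]
Then $\zeta=J[1+O(\kappa^{1/2})]$ and $\partial_\sigma\ln\zeta=-J/\zeta=-1+O(\kappa^{1/2})$. Hence $\ln\zeta$ is one-to-one on the half-strip. The part $|\im\sigma|\le3\pi$ covers a sector $0<|\zeta|<r_1$, $|\arg\zeta|<2\pi$, with $r_1$ independent of $\epsilon$.

The functions in (\ref{real}) are bounded in the half-strip. By the two-constants theorem, (\ref{real}) remains true for $|\im\sigma|\le3\pi$, with a smaller $\nu$ and with $\re\sigma$ in the error terms. So, with relative errors $O(\e^{-\nu\re\sigma})$,
\[
J\simeq J_\infty(x,t)\,\e^{-\lambda\sigma},\qquad \zeta\simeq\lambda^{-1}J_\infty\e^{-\lambda\sigma},\qquad \Theta\simeq f_\star\e^{\sigma},
\]
where $J_\infty$ is holomorphic and has no zeros. Eliminating $\sigma$ gives (\ref{law}), with $B=f_\star(J_\infty/\lambda)^\beta$. The estimate of $\Sigma-\Sigma^0$ follows from (\ref{exp}) and Cauchy's inequality in $t$. This proves (i).

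For (ii) we must exclude competing singularities. We return to the original units and write $\phi_1=\im x$, $\phi_2=\im y$; these range over a torus of area $4\pi^2/\sin\theta$. Decreasing $r_1$, $t_0$ and $\epsilon_0$, we may assume $\re\Sigma_{xx}\le-1/C$ and $|\Sigma|\le r_1/10$ for $|x|<r_1$. Over the box $|\phi_1|,|\phi_2|\le r_1/4$, statement (i) continues the solution in the direction of increasing $\re y$, except on the cuts $y\in\Sigma(x,t)+[0,\infty)$. It agrees with the series (A) on $\re y=-r_1/4$, for small $\re x$, because it does so at the real points of this convex set.

Outside the box we use an argument of Zerner's type \cite{Zerner}. There, at $\re x=\re y=t=\epsilon=0$, the component $W=(2-X-Y)/(2c)$ is bounded away from zero. So (\ref{pseudo}) can be solved for the $y$-derivatives. Take Cauchy data on
\[
y=i\phi_2-\eta,\qquad |x-i\phi_1|\le\sqrt\eta/C,\qquad |t|\le\sqrt\eta/C .
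\]
For $\epsilon$ small depending on $\eta$, this set is in the domain of (A), and the data and $1/W$ are bounded independently of $\eta$. After rescaling, CK continues the solution to a polydisk of radius $\sqrt\eta/C'$, with $C'$ independent of $\eta$. Fix $\eta$ so small that this radius exceeds $4\eta$. Outside the box the solution is then holomorphic for $|\re x|<\eta$, $-r_1/4\le\re y<\eta$ and small $t$. All these continuations are made along the same segments, so they define a single function.

It remains to apply singularity analysis \cite{FO} and the saddle-point method, along the lines indicated in Refs.~\cite{MBF,PMFB}. Write $mw_1+nw_2=k_xx+k_yy$. Then
\[
k^2\hat\psi_{\bm k}=-t^{-1}(h_1t)^m(h_2t)^n\,T,\qquad T=\frac{\sin\theta}{4\pi^2}\iint\Theta\,\e^{-k_xx-k_yy}\,d\phi_1d\phi_2,
\]
where the integral is over any torus in the domain of (A). If $r_2$ is small, there is a small real $x_0$ with $\Sigma_x(x_0,t)=-k_x/k_y$. On $\re x=x_0$ we have $\re\Sigma(x,t)\ge\Sigma(x_0,t)+\phi_1^2/C$.

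Move the torus to $\re x=x_0$, $\re y=\Sigma(x_0,t)+\eta'$, with $\eta'>0$ so small that it meets the cuts only inside the box and stays in $\re y<\eta$. The singularity is integrable, since $\beta<1$. The displaced torus contributes a term which is exponentially small compared with $\e^{-k_xx_0-k_y\Sigma(x_0,t)}$. By (\ref{law}), the two sides of the cuts contribute, up to another such term,
\[
\frac{k_y^{\beta-1}\sin\theta}{2\pi\Gamma(\beta)}\int_{|\phi_1|\le r_1/4}B\,\e^{-k_xx-k_y\Sigma}\,\big[1+O(k_y^{-\nu})\big]\,d\phi_1 .
\]
The saddle at $\phi_1=0$ is nondegenerate, and therefore
\[
T=\frac{B\sin\theta}{\Gamma(\beta)\sqrt{2\pi|\Sigma_{xx}|}}\;k_y^{\beta-3/2}\,\e^{-k_xx_0-k_y\Sigma}\,[1+o(1)],
\]
with $B$, $\Sigma$ and $\Sigma_{xx}$ evaluated at $(x_0,t)$. This is (\ref{fourier}), with
\[
\delta k=-m\ln(h_1t)-n\ln(h_2t)+k_xx_0+k_y\Sigma(x_0,t),
\]
and the proof is complete.

\section{Conclusion}
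\label{s:conclusion}

For two modes of nearly equal length, the complex singularities studied here are algebraic branch points on an analytic curve. Their exponent is fixed by the strain rate at one stagnation point, which explains why it is the same all along this piece of the curve. It is independent of the amplitudes and, at short times, of time, but it varies with the angle and with the ratio of the wavenumbers. The power $2/3$ arises because the unperturbed $G$ has a triple zero, which a perturbation of order $\epsilon$ displaces by $\epsilon^{1/3}$.

The proof requires small $\epsilon$, so it does not cover the flow $\cos x_1+\cos2x_2$ itself. Nor does it treat long times, or Fourier directions far from that of $\bm p+\bm q$, which may be those determining the width of the analyticity strip.

Finally, the analysis suggests, although it does not prove, why no dependence on the wavenumber ratio was detected in Ref.~\cite{PMFB}. The strain rate relaxes on the scale $\sigma\sim1/(\lambda-1)\sim|\epsilon|^{-2/3}$. This corresponds to wavenumbers exponentially large in $|\epsilon|^{-2/3}$, and fits made at lower wavenumbers could show only an effective exponent. Computing $G$, which converges rapidly, may be a better way to measure $\beta$ when $\epsilon$ is not small.

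\end{document}
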